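# Integral Khovanov–Rozansky homology of virtual links and its invariance under virtualization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend equivariant $\mathfrak{gl}_N$ link homology to all virtual links, over the integers, for every $N$ and all exterior-power labels. The extension is invariant under virtualization. Hence classical links related by generalized Reidemeister moves and virtualizations have the same Khovanov–Rozansky homologies, the same HOMFLY-PT polynomial and the same coloured Jones polynomials. The main tool is a version of the Robert–Wagner foam evaluation that depends on the cyclic order of facets only through an overall sign.

## 1. Introduction

All links are oriented. A *virtualization* flanks a crossing by two virtual crossings, so that its arrow in the Gauss diagram is reversed and its sign is kept. Two diagrams are *Z-equivalent* if they are related by Reidemeister moves, detour moves and virtualizations.

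### Previous results

Manturov [M1] extended Khovanov homology over $\mathbb F_2$ to virtual links. He asked whether Z-equivalent classical links must be isotopic. As a partial answer, he proved that they have the same Khovanov homology over every field. The strongest later results known to me are the following.

- Manturov [M2] constructed integral Khovanov homology for all virtual links and proved that it is invariant under virtualization. Dye, Kaestner and Kauffman [DKK] added Lee's deformation and a Rasmussen invariant. See [Ni] for a recent comparison of constructions. All of this concerns $N=2$.
- Khovanov and Rozansky [KR] extended their $\mathfrak{sl}_N$ complex to virtual links, using matrix factorizations. This is over $\mathbb Q$, non-equivariant, and for the vector representation.
- Kauffman and Manturov [KM] constructed graph-valued extensions of rank two quantum polynomials. The problem of defining coloured HOMFLY-PT invariants of virtual knots is discussed in [BMMM].

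### New results

Fix $N\ge2$, and let $R=\mathbb Z[X_1,\dots,X_N]^{S_N}$ with $\deg X_i=2$. A *labelled* diagram has an integer $a\in\{1,\dots,N\}$ on each component, standing for $\Lambda^a\mathbb C^N$.

**Theorem A.** Every labelled virtual link diagram $D$ has a bounded complex $C_N(D)$ of finitely generated graded $R$-modules with these properties.

1. Its homotopy type is invariant under Reidemeister and detour moves.
2. A virtualization changes it by an isomorphism.
3. For classical $D$, it is the usual integral equivariant $\mathfrak{gl}_N$ complex.
4. For $N=2$ and all labels $1$, the complex $C_2(D)\otimes_R\mathbb F_2$ is the complex of [M1], up to the usual grading and mirror conventions.
5. If all labels are $1$ and $D$ has $\mu$ components, its homology has rank $N^\mu$ over $R$.

**Theorem B.** Let $L$ and $L'$ be Z-equivalent classical links. For every $N$ and every labelling, their integral equivariant $\mathfrak{gl}_N$ complexes are homotopy equivalent. In particular, $L$ and $L'$ have:

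- isomorphic labelled $\mathfrak{gl}_N$ homology with any coefficients;
- the same HOMFLY-PT polynomial;
- the same coloured Jones polynomials, for all colours;
- if they are knots, $(2,m)$-cables with the same HOMFLY-PT polynomial, for all $m$.

Manturov's partial answer is the non-equivariant case $N=2$ with labels $1$. Section 6 shows that Theorem B is strictly stronger.

For a virtual knot $K$ labelled $1$, let $m_N(K)$ be the least quantum degree of a homogeneous non-torsion class in the homology of $C_N(K)$.

**Theorem C.** The integer $m_N$ is an invariant of Z-equivalence. If $K$ and $K'$ are joined by a connected oriented virtual cobordism of genus $g$, then $|m_N(K)-m_N(K')|\le 2(N-1)g$.

I do not settle whether Z-equivalent classical links are isotopic.

### Method

Virtualization reverses the cyclic order at the vertices of the webs resolving a crossing. The foam evaluation of Robert and Wagner [RW] depends on cyclic orders. We allow points on a foam where the order reverses, and we find a sign rule under which the evaluation is still a polynomial.

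The shape of the formula and the use of Kempe moves come from [RW]. The reversal points resemble the "confusions" of [CMW] for $N=2$. The symmetry of the matrix factorizations in [KR] suggested that part 2 of Theorem A should hold.

## 2. Foams with defects

### Webs and foams

A *web* is a finite oriented trivalent graph, possibly with circle components, whose edges have labels in $\{1,\dots,N\}$. At each vertex, two *thin* edges labelled $a,b$ merge into, or split from, a *thick* edge labelled $a+b$. The two thin edges at each vertex are ordered. No embedding is assumed.

An *unordered foam* is a compact 2-complex made of oriented labelled facets, with the local models of [RW]:

- Along a *binding*, two thin sheets labelled $a,b$ meet a thick sheet labelled $a+b$. The binding is oriented as the boundary of each thin sheet, and oppositely to the boundary of the thick sheet.
- At a *singular point*, six sheets $\alpha,\beta,\gamma,\alpha\beta,\beta\gamma,\alpha\beta\gamma$ meet along four bindings. Their pairs of thin sheets are
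$$(\alpha,\beta),\qquad(\alpha\beta,\gamma),\qquad(\beta,\gamma),\qquad(\alpha,\beta\gamma).\tag{1}$$

A facet labelled $a$ may be decorated by a homogeneous symmetric polynomial in $a$ variables over $R$. We allow a web as a collared boundary.

A *foam* is an unordered foam together with an *ordering*, which consists of:

- a finite, linearly ordered set of interior points of bindings, called *defects*;
- a choice of first and second thin sheet along the bindings, which switches exactly at the defects.

At each singular point the choice must be as in (1), possibly after exchanging the names $\alpha$ and $\gamma$. At the boundary it must agree with that of the web.

Every unordered foam has an ordering extending a given one on its boundary, since defects can be inserted as needed. A foam embedded in $\mathbb R^3$ has an ordering without defects, given by the hand rule of [RW].

### Colourings

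A *colouring* $c$ gives each facet labelled $a$ an $a$-element set of *pigments* from $\{1,\dots,N\}$. At each binding, the thick set must be the disjoint union of the thin sets. Colourings of webs are defined in the same way.

Let $F$ be a closed coloured foam. Let $F_i$ be the closure of the union of the facets containing $i$. Let $F_{ij}$ be the closure of the union of those containing exactly one of $i,j$. These are closed orientable surfaces [RW], a fact that does not involve the ordering.

For $i<j$, the *$ij$-seam* consists of the bindings at which $i$ and $j$ lie in different thin sheets. It is a union of disjoint oriented circles in $F_{ij}$. A point of it is *inverted* if the larger pigment lies in the first sheet. By (1), this property does not change at singular points. It changes at every defect.

Let $A(c)$ be the abstract disjoint union, over all $i<j$, of the closures of the inverted parts. It is a compact oriented 1-manifold. Its boundary points correspond to triples $(p,i,j)$, where $p$ is a defect and $i,j$ are pigments of the first and second sheet just before $p$. Order these triples lexicographically.

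### The sign of a 1-manifold

Let $A$ be a compact oriented 1-manifold with linearly ordered boundary. List the endpoints of its arcs as $\text{tail}_1,\text{head}_1,\text{tail}_2,\text{head}_2,\dots$. Define
$$\operatorname{sgn}A=(-1)^{\#\text{circles}}\cdot(\text{sign of this list as a permutation of }\partial A).$$
This does not depend on the numbering of the arcs. It is multiplicative under disjoint union when the boundary orders are concatenated.

**Lemma 1.**

(a) Cutting $A$ at two interior points and reconnecting in the other oriented way changes the sign.

(b) Gluing a head to a tail adjacent to it in the order multiplies the sign by $+1$ if the head comes first, and by $-1$ otherwise.

*Proof.* (a) If the points lie on two different arcs, two heads are exchanged. Otherwise the list is unchanged and the number of circles changes by one.

(b) We may assume the head comes first. If the points lie on different arcs, list those arcs consecutively. Gluing then deletes two entries that are adjacent, and in the same order, both in the list and in $\partial A$. If the points lie on one arc, that arc contributes $-1$, as does the circle replacing it. ∎

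### The evaluation

Let $t(c)$ be the total number, over all singular points, of triples
$$(i,j,k)\in c(\alpha)\times c(\beta)\times c(\gamma)\quad\text{with } i>j>k.$$
Let $P(c)$ be the product of the decorations, each evaluated at the variables $X_i$ indexed by the pigments of its facet. Put
$$\varepsilon(c)=(-1)^{t(c)+\sum_i i\,\chi(F_i)/2}\operatorname{sgn}A(c),\qquad Q(c)=\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2},$$
$$\langle F,c\rangle=\varepsilon(c)\frac{P(c)}{Q(c)},\qquad \langle F\rangle=\sum_c\langle F,c\rangle.\tag{2}$$

If there are no defects and $t(c)$ is omitted, this is the formula of [RW]. We name the first and second sheets so that their positive circles are our inverted circles. The evaluation is multiplicative under disjoint union.

## 3. The evaluation is a polynomial

Fix $k$, and let $\sigma$ be the transposition $(k,k+1)$. Let $S$ be a component of $F_{k,k+1}$. Exchanging $k$ and $k+1$ on the facets of $S$ gives a colouring $c'$. This is a *Kempe move*. Near any point of $S$, we have $c'=\sigma c$.

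**Lemma 2.** $\varepsilon(c')=(-1)^{\chi(S)/2}\varepsilon(c)$.

*Proof.* Let $r$ be the number of circles of the $(k,k+1)$-seam on $S$. They cut $S$ into subsurfaces $S_k$ and $S_{k+1}$, carrying the pigments $k$ and $k+1$. There are three contributions to the change of sign.

*The surfaces $F_i$.* The move exchanges $S_k$ and $S_{k+1}$ between $F_k$ and $F_{k+1}$. So $\sum_i i\chi(F_i)/2$ changes by
$$\tfrac12\big(\chi(S_k)-\chi(S_{k+1})\big)=\tfrac12\chi(S)-\chi(S_{k+1})\equiv\tfrac12\chi(S)+r\pmod 2.$$
The congruence holds because $S_{k+1}$ is orientable and has $r$ boundary circles.

*The $(k,k+1)$-seam.* Over each binding, identify the seam strands of $c$ with those of $c'$. Use $\sigma$ if the binding lies in $S$, and the identity otherwise. On a binding in $S$, the pigments $k,k+1$ do not share a thin sheet. Hence the resulting bijection $\partial A(c)\to\partial A(c')$ preserves the order.

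On each of the $r$ circles, the inverted part is replaced by its complement. If the circle has no defects, the number of circles in $A$ changes by one. If it has defects $p_1,\dots,p_{2n}$, their list changes from $p_1,p_2,\dots,p_{2n}$ to $p_2,\dots,p_{2n},p_1$, which is an odd permutation. The total contribution is $(-1)^r$.

*The other seams, and $t$.* Let $m\ne k,k+1$. Our identification preserves the orientation of the $(k,m)$- and $(k+1,m)$-strands, and whether they are inverted. It preserves their connections at singular points, except where a binding outside $S$ carries such strands into a singular point on $S$. This happens in exactly two situations.

- One of $k,k+1$ lies in $\alpha$, the other lies in $\beta$, and $m$ lies in $\gamma$. The two strands along $(\alpha\beta,\gamma)$ are reconnected. They are inverted exactly when $m<k$.
- One of $k,k+1$ lies in $\beta$, the other lies in $\gamma$, and $m$ lies in $\alpha$. The two strands along $(\alpha,\beta\gamma)$ are reconnected. They are inverted exactly when $m>k+1$.

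By Lemma 1(a), each reconnection of inverted strands changes $\operatorname{sgn}A$. In precisely these cases, the triple formed by $k,k+1,m$ starts or stops being decreasing. No other triple does so, because $k$ and $k+1$ are consecutive. These changes in $\operatorname{sgn}A$ and $(-1)^t$ therefore cancel.

The product of the three contributions is $(-1)^{\chi(S)/2}$. ∎

**Proposition 3.** For $\tau\in S_N$ we have $\langle F,\tau c\rangle=\tau\langle F,c\rangle$. Moreover, $\langle F\rangle\in R$.

*Proof.* We follow [RW]. Applying Lemma 2 to all components gives $\varepsilon(\sigma c)=(-1)^{\chi(F_{k,k+1})/2}\varepsilon(c)$. The same sign relates $Q(\sigma c)$ to $\sigma Q(c)$. This proves the first claim, so $\langle F\rangle$ is symmetric.

For a component $S$ of $F_{k,k+1}$, let $P_S$ be the factor of $P(c)$ coming from $S$. Write $P(c)=P_0\prod_SP_S$. The move on $S$ replaces $P_S$ by $\sigma P_S$. For $m\neq k,k+1$, it exchanges $F_{km}\cap S$ with $F_{k+1,m}\cap S$ and leaves these surfaces unchanged outside $S$. So it lowers $\chi(F_{km})$ by an even integer $2\ell_{S,m}$ and raises $\chi(F_{k+1,m})$ by the same amount. This integer is unaffected by moves on other components.

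The sum over all colourings obtained from $c$ by these moves is therefore
$$\frac{\varepsilon(c)P_0}{Q(c)}\prod_S\left(P_S+(-1)^{\chi(S)/2}\,\sigma(P_S)\prod_{m\ne k,k+1}\Big(\frac{X_k-X_m}{X_{k+1}-X_m}\Big)^{\ell_{S,m}}\right).$$
The exponent of $X_k-X_{k+1}$ in $Q(c)$ is at most the number of spheres $S$. The factor of each sphere vanishes at $X_k=X_{k+1}$. Thus $\langle F\rangle$ has no pole there, and by symmetry it has none along any $X_i=X_j$. Its only possible denominators are products of the $X_i-X_j$, so unique factorization in $\mathbb Z[X]$ gives $\langle F\rangle\in R$. ∎

**Lemma 4.** For a closed foam embedded in $\mathbb R^3$, the number $t(c)$ is even. Hence (2) equals the Robert–Wagner evaluation.

*Proof.* Fix $i>j>k$ and an inverted circle of the seam of $j$ and $k$. Push it into the sector between the first thin sheet and the thick sheet.

Near a singular point, this sector lies in one and the same complementary region for the bindings $(\alpha,\beta)$, $(\alpha\beta,\gamma)$ and $(\alpha,\beta\gamma)$. For $(\beta,\gamma)$ it lies in the region across $\alpha$.

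We obtain a closed curve that crosses the foam once for each singular point on the circle with $j\in c(\beta)$ and $k\in c(\gamma)$. That crossing is through $\alpha$, and there are no others. The curve crosses the closed surface $F_i\subset\mathbb R^3$ an even number of times. So an even number of these points have $i\in c(\alpha)$. Now sum over all circles and triples. ∎

## 4. Locality and state spaces

Let $\Lambda$ be the domain obtained from $\mathbb Z[X]$ by adjoining $\sqrt{-1}$ and all $(X_i-X_j)^{\pm1/2}$ for $i<j$. Let $\mathbb K$ be its fraction field.

A *closure* of a foam $G$ with boundary $W$ is a foam $H$ with the opposite boundary. In $G\cup H$, the defects of $G$ come first.

**Lemma 5.** There are weights in $\Lambda$ such that
$$\langle G\cup H,c\cup d\rangle=w(G,c)\,w'(H,d)$$
whenever $c$ and $d$ agree on $W$. Each weight is the product of the decorations times a unit that does not depend on them.

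*Proof.* The number $t$ is additive. So are the Euler characteristics, because the surfaces meet $W$ in circles.

The manifold $A$ is glued from $A_G$ and $A_H$ along a finite set $B$ determined by the colouring of $W$. Fix an order on $B$. Order $\partial A_G$ with $B$ last, and order $\partial A_H$ with $B$ first and reversed. Glue the pairs of points from the middle outwards. By Lemma 1(b),
$$\operatorname{sgn}A=\pm\operatorname{sgn}A_G\operatorname{sgn}A_H,$$
with a sign depending only on the coloured web $W$. Absorb that sign into $w'$. ∎

For a colouring $e$ of $W$, put $y_e(G)=\sum_{c|_W=e}w(G,c)$, and extend $R$-linearly. Call a linear combination of foams with boundary $W$ *null* if it evaluates to zero against every closure.

We will use the following observation. The decoration "sum of the variables" determines the pigment set of a facet. So decorations separate colourings, and *a $\mathbb K$-linear combination of decorations can isolate any one colouring of a foam*.

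**Lemma 6.** Let $g=\sum r_sG_s$, where the $G_s$ are embedded in a ball and have the same boundary $W$. If $g$ evaluates to zero against all embedded closures, then every $y_e(g)$ is zero. In particular, $g$ is null.

*Proof.* If $e$ extends to no $G_s$, there is nothing to prove. Otherwise let $H$ be the mirror image of a $G_s$ to which $e$ extends, and let $d$ be such an extension. Apply the hypothesis to all decorations of $H$, and isolate $d$. By Lemma 5, $y_e(g)$ times a unit is zero. The last claim also follows from Lemma 5. ∎

**Lemma 7.** Let $G$ and $G'$ be two orderings of the same decorated unordered foam that agree on the boundary. Then there is a sign $\eta$ such that $G'-\eta G$ is null. The same relation holds when their defects are inserted as a block anywhere in the order of defects of the closure.

*Proof.* We may assume that $G$ has a colouring. The two orderings are related by the following moves:

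1. exchanging two defects that are consecutive in the linear order;
2. inserting or deleting two defects that are neighbours on a binding;
3. reversing the ordering at a singular point, while inserting one defect on each of its four bindings.

Indeed, move 3 makes the orderings agree near the singular points. The numbers of defects on each binding then have equal parity, and moves 1 and 2 finish the job.

Give a defect with thin labels $a,b$ the parity $ab$. Move 1 multiplies every term of (2) by $-1$ if both defects are odd, and by $+1$ otherwise.

For moves 2 and 3, use move 1 to put the affected defects first. The move takes place in a cone on a theta web or on a tetrahedral web. By Lemma 5, it multiplies each term by a sign $\eta(e)$ that depends only on the colouring $e$ of this cone. Close the cone by a mirror copy and apply Proposition 3 before and after the move. This gives $\eta(\tau e)=\eta(e)$ for all $\tau\in S_N$. The colourings of the cone form a single $S_N$-orbit, so $\eta(e)$ is constant.

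Finally, all three moves preserve the total parity of the defects. For move 3, this holds because $ab+(a+b)c+bc+a(b+c)$ is even for any labels $a,b,c$. So moving the block past other defects costs the same sign for $G$ and $G'$. ∎

Following the universal construction of [BHMV], let $\mathcal F(\Gamma)$ be the $R$-module spanned by foams with boundary $\Gamma$, modulo null combinations. The degree of a foam $G$ is the degree of its decorations minus $\sum_{i<j}\chi(G_{ij})$. This does not depend on the colouring, since the labels determine how many of the $G_{ij}$ contain a given stratum.

A foam from $\Gamma$ to $\Gamma'$ induces a map $\mathcal F(\Gamma)\to\mathcal F(\Gamma')$ by gluing, with its defects placed last. These maps respect composition.

**Lemma 8.** The module $\mathcal F(\Gamma)$ is finitely generated and torsion-free. The maps $y_e$ identify $\mathcal F(\Gamma)\otimes_R\mathbb K$ with a direct sum of lines, one for each colouring of $\Gamma$.

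The $(e,e')$ entry of the map induced by an undecorated foam is zero if no colouring extends $(e,e')$. It is nonzero if exactly one does.

*Proof.* We first show that every colouring of $\Gamma$ extends to a foam bounding $\Gamma$. The edges containing a pigment $i$ form disjoint oriented cycles. Attach discs labelled $1$ to $\Gamma\times[0,1]$ along these cycles at height $1/2$. Delete $i$ above that height, lowering labels and erasing facets labelled $0$. Repeat for each pigment, and then choose an ordering.

By isolating colourings, the vectors $(y_e(G))_e$ therefore span the full space over $\mathbb K$. The same holds for closures. By Lemma 5, the rank of the evaluation pairing is the number of colourings of $\Gamma$, which gives the stated identification.

Since this rank is finite, finitely many closures detect all elements of $\mathcal F(\Gamma)$. So it embeds in a finite free module over the Noetherian ring $R$.

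For the last claim, glue foams to both ends and isolate one colouring on each. ∎

## 5. Proof of Theorem A

### Results used from the classical theory

The planar foam category has webs in a disc as objects. Its morphisms are $R$-linear combinations of embedded foams, modulo those whose Robert–Wagner evaluation vanishes under every embedded closure. We use three known facts.

**(F1)** Each labelled crossing $X$ has a *Rickard complex* $[\![X]\!]$. Their tensor product defines $[\![T]\!]$ for a tangle diagram $T$. With the standard grading shifts, each Reidemeister move gives a homotopy equivalence in the planar foam category. See [ETW, Theorem 3.5] and [QR], and [Wan, §2.4] for the integral equivariant statement.

**(F2)** The identity of a closed planar web is a finite sum of morphisms that factor through the empty web. This follows from the categorified MOY calculus [RW, §3]. The classical complex of a link is $\operatorname{Hom}(\emptyset,[\![D]\!])$.

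**(F3)** The terms of $[\![X]\!]$ are shifted two-rung ladder webs $W_k$. The shifts depend only on $k$, the sign of $X$, and its unordered pair of labels. The two forms of each ladder, with the rungs in either order, are isomorphic by the square switch [RW, QR].

Between consecutive nonzero terms, the morphisms in the degree of the differential form a free abelian group of rank one [Wu; Ca, Lemma 4.3]. The differential is a nonzero element of this group. It is a single undecorated foam: a cylinder on the ladder, with a disc labelled $1$ spanning its square.

**Lemma 9.** Let $X$ and $X'$ be upward crossings of the same sign, with their labels exchanged. Then $[\![X']\!]$ is isomorphic to the left–right mirror image of $[\![X]\!]$.

*Proof.* By (F3), corresponding terms are isomorphic. It suffices to show that every differential $d$ of either complex generates its rank one group. The differentials then agree up to signs, which can be absorbed term by term.

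Suppose $d=ng$ with $n\in\mathbb Z$. Since $d\neq0$, it has a colouring. This colouring is determined by its boundary colouring $e$, because the pigment of the disc is determined by the adjacent facets. So $y_e(d)$ is a unit of $\Lambda$. By Lemma 6, $y_e(d)=n\,y_e(g)$, so $n$ is a unit of $\Lambda$. The ring $\Lambda$ is integral over $\mathbb Z[X][\prod_{i<j}(X_i-X_j)^{-1}]$, which forces $n=\pm1$. ∎

### Definition of the complex

Replace each classical crossing of $D$ by its Rickard complex. Join the ends as prescribed by $D$, ignoring virtual crossings, and form the tensor product with the usual signs. Its terms are webs, and its differentials are signed sums of foams without defects. Apply $\mathcal F$, and call the result $C_N(D)$.

### Part 1

A detour move changes none of the webs or foams.

A Reidemeister move takes place in a disc without virtual crossings. By (F1), there are chain maps and homotopies made of foams embedded over that disc. By Lemmas 4 and 6, the identities they satisfy remain true inside any foam. Tensoring with the rest of the diagram and applying $\mathcal F$ gives a homotopy equivalence.

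### Part 2

Let $D'$ be obtained by virtualizing a crossing $X$. This replaces $X$ by the crossing $X'$ of Lemma 9, and attaches its four ends in mirror-image positions. By that lemma, we may compute $C_N(D')$ from the same unordered webs and foams as $C_N(D)$. The only difference is that the orderings over the disc around $X$ are reversed.

For each term $W_k$ of $[\![X]\!]$, let $\varphi_k$ be the cylinder on $W_k$ with one defect over each vertex, in any fixed order. It goes from $W_k$ to the same web with reversed ordering. By Lemma 7, its composites with the analogous backward cylinder are $\pm\mathrm{id}$. So $\varphi_k$, extended by the identity outside the disc, induces degree zero isomorphisms of state spaces.

These isomorphisms commute with the differentials at other crossings, since the two composites are the same foam.

At $X$, the composites $\varphi_{k+1}d_k$ and $d'_k\varphi_k$ are two orderings of the same foam. Apply Lemma 7 to their parts over the disc. It gives
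$$\varphi_{k+1}d_k=\eta_k\,d'_k\varphi_k,$$
where $\eta_k=\pm1$ does not depend on the resolutions of the other crossings. The maps $\big(\prod_{j<k}\eta_j\big)\varphi_k$ therefore form an isomorphism $C_N(D)\to C_N(D')$.

### Part 3

For a planar web $\Gamma$, Lemmas 4 and 6 give a natural map $\operatorname{Hom}(\emptyset,\Gamma)\to\mathcal F(\Gamma)$. It is injective because embedded closures are among all closures.

By (F2), write $\mathrm{id}_\Gamma=\sum_sU_sV_s$, with embedded $V_s:\Gamma\to\emptyset$ and $U_s:\emptyset\to\Gamma$. By Lemma 6, every $G\in\mathcal F(\Gamma)$ equals $\sum_s\langle G\cup V_s\rangle U_s$. The coefficients lie in $R$ by Proposition 3. So the map is surjective.

### Part 4

Let $N=2$, and let $\Gamma$ be a resolution of $D$. Erasing its edges labelled $2$ leaves the circles of a Kauffman state, say $r$ of them. Merges and splits alternate along each circle, so $\Gamma$ has $2^r$ colourings.

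Cap each circle by a disc. Join its vertices in consecutive pairs by disjoint arcs in that disc. These arcs and the edges labelled $2$ form cycles, which we cap by discs labelled $2$. Choose an ordering. This gives a foam $U$ bounding $\Gamma$. Placing zero or one dot on a chosen facet of each thin disc gives $2^r$ elements of $\mathcal F(\Gamma)$.

Pair these elements with their mirror images. By Lemma 2, the resulting matrix is, up to sign, the $r$-th tensor power of
$$\begin{pmatrix}0&1\\1&X_1+X_2\end{pmatrix}.$$
It is invertible over $R$. Since $\mathcal F(\Gamma)$ is torsion-free of rank $2^r$, these elements form a basis.

To compute a differential, close it at both ends by such foams. If its saddle merges or splits circles, the thin facets of the closed foam form spheres. Reduce (2) modulo $2$ and modulo the positive-degree part of $R$. Each sphere then contributes $1$ if it has exactly one dot, and $0$ otherwise. This gives the multiplication and comultiplication of $\mathbb F_2[x]/(x^2)$.

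If the saddle turns one circle into one circle, the thin facets contain a projective plane. Since $F_{12}$ must be orientable, there is no colouring, and the map is zero. These are exactly the three rules of [M1].

### Part 5

Suppose all labels are $1$. Each crossing then has two resolutions: the oriented smoothing and a thick edge. By Lemma 8, $C_N(D)\otimes\mathbb K$ splits according to the pigments on the edges of $D$.

Consider a crossing with incoming pigments $(i,j)$, read from left to right.

- If $i=j$, the outgoing pigments are $(i,i)$, and only the smoothing occurs.
- If $i\ne j$ and the outgoing pigments are $(j,i)$, only the thick edge occurs.
- If $i\neq j$ and the outgoing pigments are $(i,j)$, both occur. The differential at this crossing is an isomorphism by Lemma 8, so the summand is acyclic.

Hence one line survives for each assignment of pigments to the components of $D$. There are $N^\mu$ of these. ∎

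## 6. Consequences

**Proof of Theorem B.** The homotopy equivalence follows from parts 1–3 of Theorem A. It persists under any change of coefficients.

Take Euler characteristics for all large $N$. This shows that the two-variable HOMFLY-PT invariants of $L$ and $L'$ agree whenever the components are coloured by one-column Young diagrams. Transposing all the Young diagrams changes these invariants only by a sign and an inversion of $q$ [TVW]. So they also agree for one-row diagrams. Specializing to $\mathfrak{sl}_2$ gives all coloured Jones polynomials.

The HOMFLY-PT polynomial of the $(2,m)$-cable of a knot is a linear combination of its invariants coloured by $\Lambda^2$ and $\operatorname{Sym}^2$. The coefficients depend only on $m$ [LZ]. This gives the last claim. ∎

**Proof of Theorem C.** The integer $m_N$ exists by finite generation and part 5 of Theorem A. It is invariant by parts 1 and 2.

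For the bound we adapt Rasmussen's argument [Ra]. A virtual cobordism is a sequence of generalized Reidemeister moves, births, deaths and oriented saddles. It induces a chain map of degree $-(N-1)\chi=2(N-1)g$.

Over $\mathbb K$, the homology of each diagram is the sum of the lines found in part 5. The Reidemeister equivalences commute with dots outside their disc, so they map corresponding lines isomorphically. By Lemma 8, births, deaths and saddles have nonzero entries exactly between compatible pigment assignments.

The cobordism is connected, so each pigment of $K$ extends over it in exactly one way. The composite is therefore an isomorphism over $\mathbb K$, and it sends non-torsion classes to non-torsion classes. Thus $m_N(K')\le m_N(K)+2(N-1)g$. Reversing the cobordism gives the other inequality. ∎

**The improvement is strict.** Watson [Wat, Theorem 6.1] constructed pairs of prime knots with identical Khovanov homology and different HOMFLY-PT polynomials. Khovanov homology cannot separate them, but by Theorem B they are not Z-equivalent.

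The higher labels add further information. The Kanenobu knots $K(2n,-2n)$, $n\ge0$, have identical Khovanov homology [Wat] and identical $\mathfrak{sl}_N$ homologies for the vector representation [Lo]. Takioka [Ta] showed that the HOMFLY-PT polynomials of their 2-cables distinguish them. By Theorem B, no two of them are Z-equivalent.
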